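\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Finite axiomatisability in program algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

For non-empty sets $X$ and $Y$, write $P(X,Y)$ for the set of partial functions from $X$ to $Y$, and put $PT(X)=P(X,X)$. We are concerned with the following six \emph{pointwise} operations on $P(X,Y)$:
\begin{itemize}
\item \emph{domain restriction} $f\circ g$, the restriction of $g$ to $\dom(f)$;
\item \emph{minus} $f-g$, the restriction of $f$ to the complement of $\dom(g)$;
\item \emph{override} $f\sqcup g=f\cup(g-f)$;
\item \emph{update} $f\diamond g=f\circ(g\sqcup f)$;
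\item the \emph{intersection} $f\cap g$ and \emph{difference} $f\backslash g$ of graphs.
\end{itemize}
On $PT(X)$ there are also \emph{composition} $f\cdot g=fg$ (first $f$, then $g$) and \emph{domain} $D(f)$, the identity map on $\dom(f)$. A \emph{signature} is any set of these eight operations, where, as in \cite{JS}, $D$ is admitted only together with composition. For a signature $\tau$, the class $\Rep(\tau)$ of \emph{representable} algebras consists of the isomorphic copies of $\tau$-algebras of partial functions. An axiomatisation always means one for this whole class, not merely for its equations.

The operations are related by
\begin{equation}\label{terms}
\begin{gathered}
f\circ g=g-(g-f)=(f\diamond g)\cap g=D(f)g,\qquad f\cap g=f\backslash(f\backslash g),\\
f-g=f\backslash(g\circ f)=(g\sqcup f)\backslash g,\qquad f\backslash g=f-(f\cap g).
\end{gathered}
\end{equation}
Call two signatures \emph{equivalent} if the operations of each are terms in the other. Passing to an equivalent signature affects neither finite axiomatisability nor the property of being a variety.

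The broadest result on these classes is due to Jackson and Stokes \cite{JS}. With a single construction based on filters, they finitely axiomatise most of the signatures in which $\circ$ is expressible. Three entries in their table are unknown, namely $(\circ,\diamond)$, $(\cdot,\circ,\diamond)$ and $(\cdot,\circ,\sqcup)$, and they also leave open whether $\Rep(\cdot,D,\diamond,\cap)$ is a variety. The composition-free signature $(\circ,\sqcup)$ had been dealt with by Leech \cite{Leech}. More recently, Lemay and Nester \cite{LN} have proposed axioms for override in restriction categories; we will see that these do not by themselves give representability.

Less is known when $\circ$ is not expressible. The signatures $(\cdot,\cap)$ and $(\cdot,\backslash)$ go back to Garvac'ki\u{\i} \cite{Gar} and Schein \cite{Schdiff}. Using work of Margolis, Saliola and Steinberg \cite{MSS}, Jackson and Stokes \cite{JSou} showed that $\Rep(\sqcup)$ has no finite axiomatisation, whereas $\Rep(\sqcup,\diamond)$ is a finitely based variety. Stokes \cite{Sto} showed that $\Rep(\sqcup,\cap)$ is one too. We know of no earlier axiomatisation for update alone, nor for any of $(\diamond)$, $(\sqcup)$, $(\sqcup,\diamond)$, $(\sqcup,\cap)$ with composition added.

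In this article we settle the functional cases left open in \cite{JS}, and remove the hypothesis that $\circ$ be expressible. The outcome, Theorem \ref{thm:class}, covers every signature.
\begin{quote}
\emph{The class $\Rep(\tau)$ is finitely axiomatisable if and only if $\tau$ is neither $(\sqcup)$ nor $(\cdot,\sqcup)$.}
\end{quote}
The theorem also determines exactly which of the classes are varieties. In particular $(\diamond)$, $(\circ,\diamond)$ and $(\cdot,\circ,\sqcup)$ give finitely based varieties, while $(\cdot,\diamond)$, $(\cdot,\circ,\diamond)$ and $(\cdot,D,\diamond,\cap)$ give finitely based proper quasivarieties. Even $\Rep(\cdot,\sqcup)$ is finitely axiomatised relative to $\Rep(\sqcup)$.

The starting point is that update expresses if-then-else on any collection of functions with a common domain. This lets us separate elements with equal domains using equations alone. What remains is to separate unequal domains, which is hardest for $(\cdot,\diamond)$, where domains need have neither meets nor joins.

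The axioms are listed in Section \ref{sec:axioms}. Section \ref{sec:val} develops the separation arguments, and Section \ref{sec:rep} proves completeness. We add $D$ in Section \ref{sec:D}. Section \ref{sec:class} contains the negative results and the classification, and Section \ref{sec:open} some remaining questions.

\section{The axioms}\label{sec:axioms}

We define a set of laws $\Sigma(\tau)$ for each of eight signatures $\tau$. Composition binds more tightly than the other operations. We write $\tau_0$ for the set of pointwise operations in $\tau$. Whenever $\tau$ contains composition, $\Sigma(\tau)$ includes the \emph{basic laws}
\begin{equation}\tag{B}\label{B}
(xy)z=x(yz),\qquad x(y\star z)=xy\star xz\quad(\star\in\tau_0).
\end{equation}
All the laws below are seen to be sound by evaluating at one point of $X$; we comment on the less obvious ones.

\subsection{Update only}

We use the abbreviations
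\[
x\sim y\ \text{ for the equation }\ x\diamond y=y,\qquad u*_av\ \text{ for the term }\ v\diamond(a\diamond u).
\]
For functions, $x\sim y$ says that $\dom(x)=\dom(y)$. At a point where $u$ and $v$ are both defined, $u*_av$ agrees with $u$ if $a$ is defined there, and with $v$ if not.

The set $\Sigma(\diamond)$ consists of the following laws. In (U2)--(U4), each $u_i$ stands for the term $x\diamond y_i$, so there are eight equations in all.
\begin{gather}
x\diamond x=x,\qquad (x\diamond y)\diamond x=x,\qquad x\sim(x\diamond y)\diamond z,\tag{U1}\\
u_1*_au_1=u_1,\qquad (u_1*_au_2)*_a(u_3*_au_4)=u_1*_au_4,\tag{U2}\\
(u_1*_au_2)*_b(u_3*_au_4)=(u_1*_bu_3)*_a(u_2*_bu_4),\tag{U3}\\
u_1*_{a\diamond b}u_2=u_1*_au_2,\tag{U4}\\
x\diamond(a\diamond b)=\bigl((x\diamond b)*_b(x\diamond a)\bigr)*_ax.\tag{U5}
\end{gather}
We call their models \emph{update algebras}. For soundness, note that both sides of each law have domain $\dom(x)$, and that at each point of this set the operations $*_a$ act as projections.

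The next three laws describe the effect of updating by a compound term:
\begin{gather}
x\diamond(a\circ b)=(x\diamond b)*_ax,\tag{U6}\\
x\diamond(a\sqcup b)=(x\diamond b)\diamond a,\tag{U7}\\
x\diamond(a\diamond b)c=\bigl((x\diamond bc)*_b(x\diamond ac)\bigr)*_ax.\tag{U8}
\end{gather}
Law (U7) comes from \cite{BJSV}. For $\diamond\in\tau\subseteq\{\cdot,\circ,\sqcup,\diamond\}$, let $\Delta(\tau)$ consist of those of (U1)--(U8) that are written in $\tau$, together with \eqref{B} if composition is present.

\subsection{Update and domain restriction}\label{sub:res}

Here $x\lesssim y$ abbreviates $y\circ x=x$, which expresses inclusion of domains. The set $\Sigma(\circ,\diamond)$ consists of $\Delta(\circ,\diamond)$, the right normal band laws for $\circ$ (associativity, idempotence and $x\circ y\circ z=y\circ x\circ z$), and
\begin{equation}\tag{R1}
x\diamond y\lesssim x,\qquad x\lesssim x\diamond y,\qquad y\circ(x\diamond y)=x\circ y.
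\end{equation}
To obtain $\Sigma(\cdot,\circ,\diamond)$, add \eqref{B}, (U8) and
\begin{gather}
(x\circ y)z=x\circ yz,\tag{R2}\\
x\diamond b=y\diamond b\ \And\ b\circ s\lesssim t\ \And\ yc\circ s\lesssim t\ \Rightarrow\ xc\circ s\lesssim t.\tag{R3}
\end{gather}
Law (R3) is sound because its first premise gives $\dom(xc)\subseteq\dom(b)\cup\dom(yc)$.

\subsection{Update, override and composition}\label{sub:over}

In this signature $x\lesssim y$ instead abbreviates $y\sqcup x=y$, which has the same functional meaning. The set $\Sigma(\cdot,\sqcup,\diamond)$ consists of $\Delta(\cdot,\sqcup,\diamond)$, the left regular band laws for $\sqcup$ (associativity, idempotence and $x\sqcup y\sqcup x=x\sqcup y$), and
\begin{gather}
x\diamond y\lesssim x,\qquad x\lesssim x\diamond y,\qquad (x\diamond y)\sqcup y=y\sqcup x,\tag{O1}\\
x\sqcup xy=x,\tag{O2}\\
y\sqcup(x\diamond y)z=y\sqcup xz,\tag{O3}\\
s\lesssim t\sqcup a\ \And\ s\lesssim t\sqcup bc\ \Rightarrow\ s\lesssim t\sqcup(a\diamond b)c.\tag{O4}
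\end{gather}
The last is sound because $\dom(a)\cap\dom(bc)\subseteq\dom((a\diamond b)c)$.

\subsection{Update and composition}

The set $\Sigma(\cdot,\diamond)$ consists of $\Delta(\cdot,\diamond)$ and
\begin{gather}
(xc\diamond x)c=xc,\tag{C1}\\
x\sim y\ \Rightarrow\ (xc\diamond y)d\sim(yd\diamond x)c,\tag{C2}\\
\left.\begin{gathered}
a\sim a'\sim ac,\quad b\sim b'\sim bc,\quad a'c\sim b'c,\\
a\diamond b=a'\diamond b,\quad b\diamond a=b'\diamond a
\end{gathered}\ \right\}\ \Rightarrow\ a\sim b.\tag{C3}
\end{gather}
In (C2), both terms of the conclusion have domain $\dom(xc)\cap\dom(yd)$. For (C3), suppose that the premises hold and that $p\in\dom(a)\setminus\dom(b)$. Then $a(p)=a'(p)$, since $a\diamond b=a'\diamond b$. As $ac$ is defined at $p$, so in turn are $a'c$, $b'c$, $b'$ and $b$, a contradiction. The other inclusion is symmetric.

\subsection{Override and composition}\label{sub:overcomp}

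Here we build on three known results.
\begin{itemize}
\item $\Rep(\circ,\sqcup)$ is the finitely based variety of right handed strongly distributive skew lattices (\cite{Leech}; see \cite[\S2.8 and Proposition 4.6]{JS}).
\item $\Rep(\sqcup,\cap)$ is the finitely based variety of associative distributive o-semilattices \cite{Sto}.
\item $\Rep(\sqcup)$ is a proper quasivariety, with an explicit infinite basis and no finite first order axiomatisation (\cite{MSS} and \cite[Corollaries 4.1 and 4.2]{JSou}).
\end{itemize}
We need the following further laws, in which $d$ stands for $x\cap y$:
\begin{gather}
x\sqcup(x\sqcup y)z=x\sqcup yz,\tag{O5}\\
dz\sqcup d\sqcup xz=xz\sqcup d,\qquad dz\cap d=xz\cap d,\tag{O6}\\
xz\sqcup(x\sqcup y)z=(x\sqcup y)z,\tag{O7}\\
a\sqcup s=a\sqcup t\ \And\ (a\sqcup b)c\sqcup s=(a\sqcup b)c\sqcup t\ \Rightarrow\ ac\sqcup s=ac\sqcup t.\tag{O8}
\end{gather}
For (O6), consider separately the points inside and outside $\dom(d)$. For (O8), note that $u\sqcup s=u\sqcup t$ says that $s$ and $t$ coincide outside $\dom(u)$, and that $\dom(ac)=\dom(a)\cap\dom((a\sqcup b)c)$.

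Each of the last three axiom sets consists of the known axioms for $\Rep(\tau_0)$, the basic laws \eqref{B}, and the following:
\begin{itemize}
\item for $\Sigma(\cdot,\circ,\sqcup)$, laws (R2) and (O5);
\item for $\Sigma(\cdot,\sqcup,\cap)$, laws (O2) and (O6);
\item for $\Sigma(\cdot,\sqcup)$, laws (O2), (O5), (O7) and (O8).
\end{itemize}

\section{Valuations and admissible sets}\label{sec:val}

\subsection{Valuations in general}

Let $A$ be an algebra whose signature $\tau$ does not contain $D$. For a set $Y$, identify $Y_\bot=Y\cup\{\bot\}$ with the partial functions from a one-point set to $Y$, where $\bot$ is the empty function. Thus $Y_\bot$ carries all the pointwise operations. A \emph{valuation} of $A$ is a $\tau_0$-homomorphism $h:A\to Y_\bot$, and its \emph{support} is $\{a\mid h(a)\neq\bot\}$. If $\tau$ contains composition, we call $h$ \emph{stable} when, for all $a,b,c\in A$,
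\[
h(a)=\bot\ \Rightarrow\ h(ac)=\bot,\qquad h(a)=h(b)\ \Rightarrow\ h(ac)=h(bc).
\]
In the absence of composition, every valuation counts as stable. The following is a form of Schein's method of determinative pairs \cite{Schlect}; compare \cite[Proposition 4.1]{JS} and \cite[Theorem 3.3]{JSou}.

\begin{lem}\label{lem:rep}
Assume \eqref{B} if composition is present. Then $A$ is representable if and only if any two distinct elements are separated by a stable valuation.
\end{lem}
\begin{proof}
In an algebra of functions, evaluation at a point is a stable valuation. Conversely, take a separating set of stable valuations. Without composition, represent $a$ on this set by $h\mapsto h(a)$, reading $\bot$ as undefined.

With composition, let $h$ have support $F$, and put $X_h=h(F)\cup\{1\}$, where $1$ is a new point. Let $a$ act on $X_h$ by
\[
1\mapsto h(a),\qquad h(x)\mapsto h(xa)\quad(x\in F).
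\]
By stability and associativity, this is well defined and respects composition. It respects the pointwise operations because $h$ and, by \eqref{B}, all the maps $a\mapsto h(xa)$ are valuations. The action on the disjoint union of the $X_h$ is faithful, as one sees at the points $1$.
\end{proof}

Now suppose that $\tau_0\subseteq\{\circ,\sqcup,\diamond\}$, and let $F$ be the support of a valuation $g$. The \emph{selection pairs} of $F$ are those of the following whose operation lies in $\tau_0$:
\[
\begin{array}{ll}
(a\circ b,\,b)\ \text{ for }a,b\in F;&\\
(a\sqcup b,\,a)\ \text{ for }a\in F,\ b\in A;\qquad&(a\sqcup b,\,b)\ \text{ for }a\notin F,\ b\in F;\\
(a\diamond b,\,b)\ \text{ for }a,b\in F;&(a\diamond b,\,a)\ \text{ for }a\in F,\ b\notin F.
\end{array}
\]
They generate an equivalence relation on $F$. The \emph{refinement} of $g$ sends each element of $F$ to its equivalence class, and every other element to $\bot$.

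\begin{lem}\label{lem:refine}
The refinement $h$ is a valuation, and every valuation with support $F$ factors through it. If composition is present, then $h$ is stable provided that $ac\in F$ always implies $a\in F$, and that $h(uc)=h(vc)$ for all selection pairs $(u,v)$ and all $c$.
\end{lem}
\begin{proof}
Since $F$ supports a valuation, a map with support $F$ is a valuation exactly when it identifies the two entries of every selection pair. This gives the first statement. For the second, $\{(u,v)\mid h(uc)=h(vc)\}$ is an equivalence relation, so it suffices that it contain the generating pairs.
\end{proof}

\subsection{Update algebras}

Let $A$ be an update algebra.

\begin{lem}
The relation $\sim$ is an equivalence relation, and the class $\ol a$ of $a$ is $\{a\diamond b\mid b\in A\}$.
\end{lem}
\begin{proof}
We use (U1), whose first law is reflexivity. If $a\sim b$, then $b\diamond a=(a\diamond b)\diamond a=a$, so $b\sim a$. If also $b\sim c$, then $a\sim(a\diamond b)\diamond c=c$. Finally $a\sim(a\diamond a)\diamond b=a\diamond b$ for every $b$, and each $b\in\ol a$ equals $a\diamond b$.
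\end{proof}

The next lemma is the key to all the signatures containing update. Laws (U2) and (U3) make the $*_a$ commuting decomposition operations on each $\sim$-class, and the first half of the proof is the standard subdirect decomposition for such operations; compare Bergman \cite{Ber}.

\begin{lem}\label{lem:local}
If $s\sim t$ and $s\neq t$, then there is a valuation $g$ of $(A,\diamond)$ for which $g(s)$, $g(t)$ and $\bot$ are distinct.
\end{lem}
\begin{proof}
The class $\ol s$ is closed under every $*_a$. By Zorn's Lemma, choose a congruence $\theta$ of $(\ol s,(*_a)_{a\in A})$ maximal with respect to omitting $(s,t)$, and let $Y$ be the quotient. Every non-trivial congruence of $Y$ identifies $s/\theta$ and $t/\theta$.

Fix $a\in A$ and $e\in Y$. By (U3) and idempotence, $\lambda(u)=u*_ae$ and $\rho(u)=e*_au$ define endomorphisms of $Y$. By (U2),
\[
\lambda(u)*_a\rho(u)=u,\qquad \lambda(u*_av)=\lambda(u),\qquad \rho(u*_av)=\rho(v).
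\]
The first equality shows that $\lambda$ and $\rho$ cannot both identify $s/\theta$ and $t/\theta$, so one of them is injective. The other two then show that $*_a$ is either the first or the second projection on $Y$. It is not both, since $|Y|\geq2$.

Put $g(a)=(s\diamond a)/\theta$ if $*_a$ is the first projection, and $g(a)=\bot$ otherwise. By (U4), $g(a\diamond b)=\bot$ if and only if $g(a)=\bot$. If $g(a)\neq\bot$, then (U5) with $x=s$ shows that $g(a\diamond b)$ is $g(b)$ when $g(b)\neq\bot$, and is $g(a)$ otherwise. So $g$ is a valuation. For $a,u,v\in\ol s$ we have $u*_av=v\diamond u=u$, and hence $g(a)=a/\theta$. This applies in particular to $a=s$ and $a=t$.
\end{proof}

Let $F$ be any union of $\sim$-classes. The map that is constant on $F$ and $\bot$ elsewhere is a valuation of $(A,\diamond)$. We write $h_F$ for its refinement, always formed in the signature $(\diamond)$. Call $F$ \emph{split} if $h_F$ takes at least two values on $F$. Lemmas \ref{lem:refine} and \ref{lem:local} give the following.

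\begin{cor}\label{cor:local}
If $s\sim t$, and $h_F(s)=h_F(t)$ for every split set $F$ containing $s$, then $s=t$.
\end{cor}

\subsection{Enriched update algebras}

Now let $\diamond\in\tau\subseteq\{\cdot,\circ,\sqcup,\diamond\}$, and let $A$ satisfy $\Delta(\tau)$. A union $F$ of $\sim$-classes is \emph{admissible} if it satisfies those of the following conditions that are written in $\tau$:
\begin{enumerate}
\item[(A1)] $a\circ b\in F$ if and only if $a\in F$ and $b\in F$;
\item[(A2)] $a\sqcup b\in F$ if and only if $a\in F$ or $b\in F$;
\item[(A3)] if $ac\in F$, then $a\in F$;
\item[(A4)] if $a,b\in F$, then $(a\diamond b)c\in F\Leftrightarrow bc\in F$;
\item[(A5)] if $a\in F$ and $b\notin F$, then $(a\diamond b)c\in F\Leftrightarrow ac\in F$.
\end{enumerate}
The support of any stable valuation is admissible.

\begin{lem}\label{lem:adm}
If $F$ is split or admissible, then $h_F$ is a stable valuation of the $\tau$-algebra $A$. In particular, split sets are admissible.
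\end{lem}
\begin{proof}
Write $h=h_F$ and $Y=h(F)$, and suppose first that $F$ is split. As $|Y|\geq2$, an element $y\in Y_\bot$ is determined by the map $p\mapsto p\diamond y$ on $Y$: this is the identity if $y=\bot$, and is constant with value $y$ otherwise. Also, for $u,v\in F$, the value $h(u*_av)$ is $h(u)$ if $a\in F$, and $h(v)$ if not.

Apply $h$ to whichever of (U6)--(U8) are present, letting $x$ range over $F$. We obtain, respectively, $h(a\circ b)=h(a)\circ h(b)$, $h(a\sqcup b)=h(a)\sqcup h(b)$, and
\[
h((a\diamond b)c)=\begin{cases}\bot&\text{if }a\notin F,\\ h(bc)&\text{if }a,b\in F,\\ h(ac)&\text{if }a\in F,\ b\notin F.\end{cases}
\]
The first case with $b=a$ gives (A3). The other two then give stability, by Lemma \ref{lem:refine}.

If $F$ is admissible but not split, then $h(a)$ records only whether $a\in F$. So (A1) and (A2) say that $h$ respects $\circ$ and $\sqcup$, while (A3)--(A5) are the stability conditions of Lemma \ref{lem:refine}.
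\end{proof}

Combining this with Lemma \ref{lem:rep} and Corollary \ref{cor:local}, we reduce representability to a question about domains.

\begin{pro}\label{pro:crit}
A model of $\Delta(\tau)$ is representable if, whenever $s\not\sim t$, some admissible set contains exactly one of $s$ and $t$.
\end{pro}

\subsection{Update algebras with composition}\label{sub:tests}

Throughout this subsection, $A$ is a model of $\Sigma(\cdot,\diamond)$, and $V,W$ denote $\sim$-classes. Our aim is to verify the hypothesis of Proposition \ref{pro:crit}.

Let $\mu(a)$ be the set of split sets containing $a$. It depends only on $\ol a$, so we may write $\mu(V)$. Suppose that $\mu(V)\subseteq\mu(x)$. For $v\in V$, the element $v\diamond x$ lies in $V$ and has the same image as $x$ under $h_F$, for every $F\in\mu(V)$. By Corollary \ref{cor:local} it is the only such element, so it does not depend on $v$. We denote it by $x|_V$.

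A \emph{test} is a pair $T=(x,c)\in A\times A$. It \emph{applies} to $V$ if $\mu(V)\subseteq\mu(x)$, and in that case we define
\[
VT=\ol{(x|_V)c}.
\]
(For functions, this cuts the domain $V$ down to $\dom(xc)$.) Since $h_F$ is stable for each split $F$,
\begin{equation}\label{mu}
\mu(VT)=\mu(V)\cap\mu(xc).
\end{equation}
Hence every test that applies to $V$ also applies to $VT$. We say that a finite word $E$ of tests applies to $V$ if each of its letters does, and then $VE$ is defined by applying the letters in turn.

Tests can be \emph{lifted}, in the following sense. Suppose that $(x,c)$ applies to $W$, that $\mu(W)\subseteq\mu(V)$, and that $v\in V$. Then $(v\diamond x,c)$ applies to $V$. It has the same effect as $(x,c)$ on every class $W'$ with $\mu(W')\subseteq\mu(W)$, because $h_F(v\diamond x)=h_F(x)$ for $F\in\mu(W)$.

\begin{lem}\label{lem:commute}
If $S$ and $T$ apply to $V$, then $VTT=VT$ and $VTS=VST$.
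\end{lem}
\begin{proof}
Let $T=(x,c)$ and $S=(y,d)$. Lifting with $W=V$, we may assume that $x,y\in V$. Then $VT=\ol{xc}$ and $VS=\ol{yd}$, and the two assertions follow from (C1) and (C2).
\end{proof}

We use this lemma freely from now on. Write $W\preceq V$ if $W=VE$ for some word $E$, possibly empty, that applies to $V$. Then $\mu(W)\subseteq\mu(V)$, and lifting shows that $\preceq$ is transitive. We have $\ol{xc}=\ol x(x,c)\preceq\ol x$ for all $x,c$. Moreover, if $W\preceq V$ and $T$ applies to $V$, then commutativity gives
\begin{equation}\label{down}
WT\preceq VT,\qquad\text{and}\qquad VT=V\ \Rightarrow\ WT=W.
\end{equation}

Say that $c\in A$ is \emph{available} at $V$ if some test $(y,c)$ applies to $V$ and fixes it. A word $T_1\cdots T_n$, with $T_i=(x_i,c_i)$, is \emph{soft} at $V$ if it applies to $V$ and each $c_i$ is available at $VT_1\cdots T_{i-1}$. By \eqref{down}, availability and softness pass from $V$ to every $W\preceq V$. Consequently a concatenation of words soft at $V$ is soft at $V$.

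\begin{lem}\label{lem:FV}
The set
\[
F_V=\{x\in A\mid VE\preceq\ol x\text{ for some word }E\text{ soft at }V\}
\]
is admissible and contains $V$.
\end{lem}
\begin{proof}
It is a union of classes, and the empty word shows that it contains $V$. Let $G$ be the set of elements that are available at $VE$ for some $E$ soft at $V$. Conditions (A3)--(A5) all follow once we show that
\[
xc\in F_V\quad\Leftrightarrow\quad x\in F_V\text{ and }c\in G.
\]
Suppose $VE\preceq\ol{xc}$, with $E$ soft at $V$. Then $VE\preceq\ol x$. The test $(x,c)$ fixes $\ol{xc}$, so $c$ is available at $\ol{xc}$ and hence at $VE$.

Conversely, suppose that $VE_1\preceq\ol x$ and that $c$ is available at $VE_2$, with $E_1,E_2$ soft at $V$. The soft word $E=E_1E_2$ has both properties, since $VE\preceq VE_1$ and $VE\preceq VE_2$. Lift $(x,c)$ from $VE$ to a test $T$ that applies to $V$. Then $ET$ is soft at $V$, and $VET=(VE)(x,c)\preceq\ol{xc}$ by \eqref{down}.
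\end{proof}

The purpose of (C3) is to make soft words cancellable.

\begin{lem}\label{lem:cancel}
Suppose that $\mu(V)=\mu(W)$ and that $E$ is soft at both $V$ and $W$. If $VE=WE$, then $V=W$.
\end{lem}
\begin{proof}
We use induction on the length of $E$, the empty word being trivial. Let $E=TE'$, where $T=(x,c)$. Then $\mu(VT)=\mu(WT)$ by \eqref{mu}, and $E'$ is soft at $VT$ and $WT$. Hence $VT=WT$.

As $c$ is available at $V$ and at $W$, there are $a\in V$ and $b\in W$ with $ac\in V$ and $bc\in W$. Put $a'=x|_V$ and $b'=x|_W$, so that $a'c\sim b'c$. Because $\mu(V)=\mu(W)$, we have $a\diamond b=b|_V=a'\diamond b$ and $b\diamond a=a|_W=b'\diamond a$. Now (C3) gives $a\sim b$.
\end{proof}

\begin{pro}\label{pro:sep}
For distinct classes $V$ and $W$, some admissible set contains exactly one of them.
\end{pro}
\begin{proof}
Suppose that no admissible set does; we show that $V=W$. Split sets are admissible, so $\mu(V)=\mu(W)$, and the same tests apply to both classes. By Lemma \ref{lem:FV}, $W\subseteq F_V$ and $V\subseteq F_W$. Thus there are words applying to both classes such that
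\[
VE=WE',\qquad WH=VH',
\]
with $E$ soft at $V$ and $H$ soft at $W$. The class $VEH=WHE'=VH'E'$ is fixed by $H'$, and so
\begin{equation}\label{meet}
WEH=WHEH=VH'EH=VEH.
\end{equation}

We claim that $E$ is soft at $W$. Let $K$ be a proper prefix of $E$, and let $(x,c)$ be the next letter. Some test $S=(y,c)$ fixes $VK$, and after lifting we may assume that $S$ applies to $V$, hence to $W$. By \eqref{mu},
\[
\mu(WKS)=\mu(VKS)=\mu(VK)=\mu(WK).
\]
The word $H$ is soft at $WKS$ and at $WK$, since it is soft at $W$, and
\[
WKSH=VKSH'=VKH'=WKH.
\]
Lemma \ref{lem:cancel} gives $WKS=WK$. So $c$ is available at $WK$, proving the claim.

By symmetry, $H$ is soft at $V$. Therefore $EH$ is soft at both $V$ and $W$, and Lemma \ref{lem:cancel} applied to \eqref{meet} gives $V=W$.
\end{proof}

\section{The representations}\label{sec:rep}

\begin{thm}\label{thm:main}
For each of the following signatures $\tau$, the laws $\Sigma(\tau)$ axiomatise $\Rep(\tau)$:
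\begin{enumerate}
\item $(\diamond)$;
\item $(\circ,\diamond)$ and $(\cdot,\circ,\diamond)$;
\item $(\cdot,\sqcup,\diamond)$;
\item $(\cdot,\diamond)$;
\item $(\cdot,\circ,\sqcup)$;
\item $(\cdot,\sqcup,\cap)$;
\item $(\cdot,\sqcup)$.
\end{enumerate}
\end{thm}
\begin{proof}
The laws are sound, so let $A$ be a model of $\Sigma(\tau)$. In the first four parts we apply Proposition \ref{pro:crit}, and in the last three Lemma \ref{lem:rep}. The use of maximal filters in (2) follows \cite{JS}, and that of maximal ideals in (3) follows \cite{Sto}.

For (1), the class $\ol s$ is itself admissible. It follows that every update algebra satisfies all sound laws for $\diamond$. We will use $(a\diamond b)\diamond b=a\diamond b$ and $b\diamond(a\diamond b)=b$.

For (2), recall that in a right normal band $\lesssim$ is a quasiorder, and that $\circ$ induces the meet on the associated poset. By (R1), $a\sim b$ implies $a\lesssim b\lesssim a$. Conversely, if $a\lesssim b\lesssim a$, then $a\diamond b\lesssim b$, so
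\[
a\diamond b=b\circ(a\diamond b)=a\circ b=b.
\]
Thus every filter (a non-empty $\lesssim$-up-set closed under $\circ$) is a union of $\sim$-classes satisfying (A1). Given $s\not\sim t$, we may assume $s\not\lesssim t$. Choose a filter $F$ maximal with respect to containing $s$ and omitting $t$. Without composition, $F$ is admissible and we are done.

With composition, (R1) and (R2) give
\[
a\circ ac=ac,\qquad b\circ(a\diamond b)c=(a\circ b)c=a\circ bc,
\]
and these yield (A3) and (A4). If (A5) fails for $a,b,c$, we can write $\{x,y\}=\{a,a\diamond b\}$ with $xc\in F$ and $b,yc\notin F$. By maximality, the filter generated by $F$ and either $b$ or $yc$ contains $t$. So there is a single $f\in F$ with $b\circ f\lesssim t$ and $yc\circ f\lesssim t$. Since $x\diamond b=y\diamond b$, (R3) gives $xc\circ f\lesssim t$. Hence $t\in F$, a contradiction.

For (3), $\lesssim$ is again a quasiorder, and $\sqcup$ induces the join. By (O1), $a\sim b$ implies $a\lesssim b\lesssim a$. Conversely, if $a\lesssim b\lesssim a$, then $b\lesssim a\diamond b$, so
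\[
a\diamond b=(a\diamond b)\sqcup b=b\sqcup a=b.
\]
So we may assume $s\not\lesssim t$. Choose an ideal $I$ (a $\lesssim$-down-set closed under $\sqcup$) maximal with respect to containing $t$ and omitting $s$, and put $F=A\setminus I$. This is a union of classes satisfying (A2). Conditions (A3) and (A5) follow from (O2) and (O3).

If $a,bc\in F$, maximality gives $i\in I$ with $s\lesssim i\sqcup a$ and $s\lesssim i\sqcup bc$. Then $s\lesssim i\sqcup(a\diamond b)c$ by (O4), so $(a\diamond b)c\in F$. Now apply this with $b$ and $a\diamond b$ in place of $a$ and $b$: if $b,(a\diamond b)c\in F$, then $bc=(b\diamond(a\diamond b))c\in F$. This proves (A4).

Part (4) follows from Proposition \ref{pro:sep}.

For (5), let $s\neq t$. The $(\circ,\sqcup)$-reduct is representable, so some valuation separates $s$ and $t$. Its refinement $h$, with support $F$, also separates them. Since $ac=a\circ ac$, we see that $ac\in F$ implies $a\in F$. By (R2), the absorption law $a\circ(a\sqcup b)=a$, and (O5),
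\[
(a\circ b)c=a\circ bc,\qquad a\circ(a\sqcup b)c=ac,\qquad a\sqcup(a\sqcup b)c=a\sqcup bc.
\]
Applying $h$, we find that $h((a\circ b)c)=h(bc)$ and $h((a\sqcup b)c)=h(ac)$ if $a\in F$, and that $h((a\sqcup b)c)=h(bc)$ if $a\notin F$. So $h$ is stable by Lemma \ref{lem:refine}.

For (6), the reduct is again representable, so it is enough to show that every valuation $h$ is stable. If $h(a)=\bot$, then $h(ac)=h(a\sqcup ac)=\bot$ by (O2). Suppose $h(a)=h(b)=p\neq\bot$, and put $d=a\cap b$, so that $h(d)=p$. By (O6),
\[
h(dc)\sqcup p=h(ac)\sqcup p,\qquad h(dc)\cap p=h(ac)\cap p.
\]
An element $y\in Y_\bot$ is determined by $y\sqcup p$ and $y\cap p$. Hence $h(ac)=h(dc)$, and likewise $h(bc)=h(dc)$.

For (7), identify the reduct $(A,\sqcup)$ with a subalgebra of some $P(X,Y)$. Let $s\neq t$, and let $Z$ be the non-empty set of points where they differ, in value or in being defined. Then $u\sqcup s=u\sqcup t$ if and only if $Z\subseteq\dom(u)$. Choose $I\subseteq A$ maximal subject to the condition that $Z$ is not covered by the domains of finitely many members of $I$. Let $\mathcal U$ be an ultrafilter on $X$ containing $Z$ and the complements of the domains of all members of $I$.

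The ultrapower $(Y_\bot)^X/\mathcal U$ again has the form $Y'_\bot$, and the natural map from $A$ into it is a valuation separating $s$ and $t$. Its support is $F=\{a\mid\dom(a)\in\mathcal U\}$. The set $A\setminus F$ contains $I$ and satisfies the condition imposed on $I$, so it equals $I$.

Suppose that $a,(a\sqcup b)c\in F$. By maximality there is an override $i$ of finitely many members of $I$ such that $Z\setminus\dom(i)$ lies in both $\dom(a)$ and $\dom((a\sqcup b)c)$; if no members are needed, omit $i$. Law (O8), with $i\sqcup s$ and $i\sqcup t$ in place of $s$ and $t$, shows that $Z\setminus\dom(i)\subseteq\dom(ac)$. Hence $ac\in F$.

Now let $h$ be the refinement of our valuation. By (O2), $ac\in F$ implies $a\in F$. If $a\notin F$, then $h((a\sqcup b)c)=h(bc)$ by (O5). If $a\in F$, then $h((a\sqcup b)c)=h(ac)$: this follows from (O7) when $ac\in F$, and otherwise both sides are $\bot$ by the previous paragraph. So $h$ is stable by Lemma \ref{lem:refine}.
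\end{proof}

The classification also needs the theorems of Garvac'ki\u{\i} \cite{Gar} and Schein \cite{Schdiff} in equational form. We claim no novelty here, but include the short derivation from Lemma \ref{lem:rep}. Recall that $\Rep(\cap)$ and $\Rep(\backslash)$ are the finitely based varieties of semilattices and of subtraction algebras (see \cite{Schdiff} and \cite[\S1]{Sto}).

\begin{pro}\label{pro:old}
$\Rep(\cdot,\cap)$ and $\Rep(\cdot,\backslash)$ are finitely based varieties.
\end{pro}
\begin{proof}
To the axioms for the pointwise reduct, add \eqref{B} and Garvac'ki\u{\i}'s sound law
\begin{equation}\label{G}
(x\cap y)u\cap(y\cap z)v=(x\cap y\cap z)u\cap(y\cap z)v,
\end{equation}
where $u,v$ range over $A^1$ (that is, either may be absent). For difference, add also $(x\backslash y)u=xu\backslash(x\cap y)u$. Taking $x=y$ and $u=v$ in \eqref{G} shows that right multiplication preserves the semilattice order.

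Given $s\neq t$, represent the reduct by sets, and let $U$ consist of the elements containing some fixed member of, say, $s\setminus t$. Put $F=\{x\mid xu\in U\text{ for some }u\in A^1\}$, an up-set. By \eqref{G}, the condition $x\cap y\in F$ defines an equivalence relation on $F$, and
\begin{equation}\label{G2}
x\cap y\in F\ \text{ implies }\ \bigl(xu\in U\Leftrightarrow(x\cap y)u\in U\bigr)\text{ for all }u\in A^1.
\end{equation}
Let $h$ be the quotient map, extended by $\bot$ outside $F$. It respects $\cap$, and it separates $s$ and $t$ by \eqref{G2} with $u=1$. Clearly $xc\in F$ implies $x\in F$. If $x\cap y,xc\in F$, then $(x\cap y)c\in F$ by \eqref{G2}, whence $xc\cap yc\in F$. So $h$ is stable.

For difference, the extra law and \eqref{G2} show that $x\backslash y\in F$ exactly when $x\in F$ and $x\cap y\notin F$. In that case $h(x\backslash y)=h(x)$, since $x\backslash y$ lies below $x$. So $h$ respects $\backslash$.
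\end{proof}

\section{Adding domain}\label{sec:D}

A signature containing $D$ expresses $\circ$, so nothing is lost by assuming that $\circ$ is present. The passage to $D$ is described in \cite[\S6]{JS}; we use the following version, which is independent of how the other operations were represented.

\begin{pro}\label{pro:D}
Suppose that $\tau$ contains composition but not $D$, and that $\circ$ is a term in $\tau_0$. Then $\Rep(\tau\cup\{D\})$ is axiomatised by any axioms for $\Rep(\tau)$ together with
\[
D(x)y=x\circ y,\qquad xD(y)=xy\circ x.
\]
\end{pro}
\begin{proof}
The two laws are sound. Given a model, represent its $\tau$-reduct as in Lemma \ref{lem:rep}, using valuations $h$ with non-empty support $F$. Delete the point $1$ from each $X_h$. No function takes this value, so the operations of $\tau$ are still respected.

For $e\in F$ we have $h(D(e)a)=h(e\circ a)=h(a)$ for all $a$. Taking $a=e$ shows that $D(e)\in F$. So the point $h(D(e))$ does the work of the deleted one, and the representation remains faithful. Finally, for $x\in F$, the value $h(xD(a))=h(xa)\circ h(x)$ is $h(x)$ if $xa\in F$, and $\bot$ otherwise. Thus $D$ is respected.
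\end{proof}

In particular, $\Rep(\cdot,D,\sqcup)$ is a finitely based variety. Law (O5) does not follow from the axioms for override restriction categories in \cite{LN}. In the six-element example of \cite[\S3]{LN}, with the first of its two overrides, the two sides of (O5) at $(x,y,z)=(2,3,3)$ are $0$ and $5$.

\section{Completing the classification}\label{sec:class}

We first show that the quasiequations used for update with composition cannot be traded for equations.

\begin{pro}\label{pro:q1}
If $\{\cdot,\diamond\}\subseteq\tau\subseteq\{\cdot,D,\circ,\cap,\diamond\}$, then $\Rep(\tau)$ is not a variety.
\end{pro}
\begin{proof}
Let $A$ consist of the six functions in $PT(\{1,2,3\})$ contained in the relation $\{(1,1),(2,2),(2,3)\}$. It is closed under all five operations. Put $J=\{\varnothing,\{(1,1)\}\}$. For $u\in J$ and $x\in A$, we have $x\diamond u=x$, while
\[
ux,\quad xu,\quad D(u),\quad u\circ x,\quad x\circ u,\quad u\cap x,\quad u\diamond x
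\]
all lie in $J$. So identifying the two members of $J$ is a congruence.

Let $e=\{(1,1),(2,2)\}$ and $b=\{(2,3)\}$. In the quotient,
\[
ee=e,\qquad eb=b,\qquad (e\diamond b)e=bb,\qquad e\diamond b\neq b.
\]
No functions satisfy these conditions. At a point of $\dom(e)\setminus\dom(b)$, the function $(e\diamond b)e$ would agree with $ee=e$ and so be defined, whereas $bb$ would not. Thus $\dom(e)\subseteq\dom(b)$. The reverse inclusion follows from $eb=b$, and so $e\diamond b=b$.
\end{proof}

\begin{pro}\label{pro:q2}
$\Rep(\cdot,\sqcup,\diamond)$ is not a variety.
\end{pro}
\begin{proof}
This time take the six functions contained in $\{(1,3),(2,2),(2,3)\}$, which are closed under the three operations. Identify two of them when both are defined at $2$ and agree there. This is a congruence. Indeed, for such a pair $x,x'$ and any $y$, we have $xy=x'y$, $yx=yx'$ and $y\diamond x=y\diamond x'$. Each of $x\diamond y$, $x\sqcup y$ and $y\sqcup x$ is defined at $2$, with a value unchanged on replacing $x$ by $x'$.

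Let $0=\varnothing$, $n=\{(1,3)\}$, $f=\{(2,2)\}$ and $b=\{(2,3)\}$. In the quotient,
\begin{gather*}
0\sqcup n=n\neq0,\qquad f\sqcup n=f,\qquad b\sqcup n=b,\\
n\diamond f=n\diamond b,\qquad ff=f,\qquad bf=0.
\end{gather*}
In a representation, the first line would give a point at which $n$, $f$ and $b$ are defined but $0$ is not. By the second line $f$ and $b$ agree there, and hence so do $ff=f$ and $bf=0$. This is a contradiction.
\end{proof}

The next proof uses the device of making all products zero, as in \cite[\S2]{JS}.

\begin{pro}\label{pro:nfa}
$\Rep(\cdot,\sqcup)$ is neither finitely axiomatisable nor a variety.
\end{pro}
\begin{proof}
Given an algebra $(A,\sqcup)$, form $A^0$ by adjoining a new identity element $0$ for $\sqcup$ and declaring every product to be $0$. If $A^0$ is representable, so is $A$. Conversely, represent $A$ in $P(X,Y)$ with $X\cap Y=\varnothing$. Adding a point of $X$ at which all the functions take one fixed value, we may assume that none is empty. Together with $\varnothing$, they then represent $A^0$ in $PT(X\cup Y)$.

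A quotient of $A$ gives a quotient of $A^0$, so if $\Rep(\cdot,\sqcup)$ were a variety, $\Rep(\sqcup)$ would be one. The construction also commutes with ultraproducts. If $\Rep(\cdot,\sqcup)$ were finitely axiomatisable, its complement would be closed under ultraproducts, and hence so would the complement of the elementary class $\Rep(\sqcup)$. That would make $\Rep(\sqcup)$ finitely axiomatisable. Both conclusions contradict the result quoted in Subsection \ref{sub:overcomp}.
\end{proof}

We can now give the full classification. In the table, V denotes a finitely based variety, Q a finitely based quasivariety that is not a variety, and N a quasivariety that is neither a variety nor finitely axiomatisable in first order logic. A star marks an entry that, to our knowledge, is established here for the first time.

\begin{thm}\label{thm:class}
Every signature $\tau$ is equivalent to one in the following table, and $\Rep(\tau)$ has the status shown. In particular, $\Rep(\tau)$ is finitely axiomatisable if and only if $\tau$ is neither $(\sqcup)$ nor $(\cdot,\sqcup)$.
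\end{thm}

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
pointwise operations&alone&with $\cdot$&with $\cdot$ and $D$\\
\hline
none, $(\cap)$, $(\backslash)$&V&V&\\
$(\diamond)$&V$^*$&Q$^*$&\\
$(\sqcup)$&N&N$^*$&\\
$(\sqcup,\diamond)$&V&Q$^*$&\\
$(\sqcup,\cap)$&V&V$^*$&\\
\hline
$(\circ)$, $(\circ,\cap)$, $(\circ,\sqcup,\cap)$&V&V&V\\
$(\circ,\diamond)$&V$^*$&Q$^*$&Q$^*$\\
$(\circ,\sqcup)$&V&V$^*$&V$^*$\\
$(\circ,\diamond,\cap)$&Q&Q&Q$^*$\\
$(-)$&Q&Q&Q\\
$(-,\cap)$, $(-,\diamond)$, $(-,\diamond,\cap)$&V&V&V\\
$(-,\sqcup)$, $(-,\sqcup,\cap)$&V&V&V\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{proof}
By \eqref{terms}, $\circ$ is expressible if $\tau$ contains $\circ$, $-$ or $D$, or one of the pairs $\{\diamond,\cap\}$, $\{\diamond,\backslash\}$, $\{\sqcup,\backslash\}$. In the presence of $\circ$, difference is equivalent to minus together with intersection, and override yields update. It remains to choose whether to include $-$, whether to include $\cap$, and whether to include $\sqcup$, only $\diamond$, or neither. This gives the twelve cases in the lower block. If $\tau$ contains none of the listed operations or pairs, it lies in the upper block, once $\cap$ is discarded in the presence of $\backslash$.

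The first row follows from Cayley's theorem for semigroups, Proposition \ref{pro:old} and the remark preceding it. The entries for $(\sqcup)$, $(\sqcup,\cap)$ and $(\circ,\sqcup)$ alone were quoted in Subsection \ref{sub:overcomp}, and that for $(\sqcup,\diamond)$ alone is the main theorem of \cite{JSou}. The other unstarred entries are in \cite[Theorem 4.4, Corollary 4.5 and \S\S5--6]{JS}, as is the finite quasiequational axiomatisation of $(\cdot,D,\diamond,\cap)$; some of these have earlier sources, which are given there.

For the remaining starred entries, the axioms are supplied by Theorem \ref{thm:main} and Proposition \ref{pro:D}. They are finite in number except for $(\cdot,\sqcup)$, and are equations in each case marked V. The negative assertions in the starred entries are Propositions \ref{pro:q1}, \ref{pro:q2} and \ref{pro:nfa}.
\end{proof}

\begin{cor}
For every signature $\tau$, representability of a finite $\tau$-algebra is decidable in polynomial time.
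\end{cor}
\begin{proof}
A fixed finite set of laws can be checked in polynomial time. Membership of $\Rep(\sqcup)$ is decidable in polynomial time by \cite{MSS} and \cite[Corollary 4.1]{JSou}, and Theorem \ref{thm:main}(7) adds only finitely many laws for $(\cdot,\sqcup)$.
\end{proof}

\section{Open questions}\label{sec:open}

Our axioms were chosen for the sake of the proofs, and we have not tried to make them irredundant. It would be interesting to know the least number of variables needed in an equational basis for update algebras.

Theorem \ref{thm:class} concerns the representable algebras themselves. For the new entries marked Q or N, one may also ask whether the variety they generate is finitely based.

Finally, \cite[\S7]{JS} asks about binary relations in place of functions. By \cite[Remark 3.5]{JSou}, our axioms for $(\diamond)$ and $(\circ,\diamond)$ are complete for relations as well. The relational signatures containing composition or intersection are not addressed by our arguments.

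\begin{thebibliography}{99}

\bibitem{BJSV} J. Berendsen, D.N. Jansen, J. Schmaltz and F.W. Vaandrager, The axiomatization of override and update, J. Appl. Logic 8 (2010), 141--150.

\bibitem{Ber} G.M. Bergman, Actions of Boolean rings on sets, Algebra Universalis 28 (1991), 153--187.

\bibitem{Gar} V.S. Garvac'ki\u{\i}, $\cap$-semigroups of transformations, in: Theory of Semigroups and its Applications, Vol.~2, Izdat. Saratov. Univ., 1971, 2--13 (in Russian).

\bibitem{JSou} M. Jackson and T. Stokes, Override and update, J. Pure Appl. Algebra 225 (2021), 106532; arXiv:1907.08336.

\bibitem{JS} M. Jackson and T. Stokes, Restriction in program algebra, Logic J. IGPL 31 (2023), 926--960. Numbering refers to the September 2021 preprint, arXiv:2109.05643.

\bibitem{Leech} J. Leech, Normal skew lattices, Semigroup Forum 44 (1992), 1--8.

\bibitem{LN} J.-S.P. Lemay and C. Nester, Override and update in restriction categories, arXiv:2609.03472 (2026).

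\bibitem{MSS} S. Margolis, F. Saliola and B. Steinberg, Semigroups embeddable in hyperplane face monoids, Semigroup Forum 89 (2014), 236--248.

\bibitem{Schlect} B.M. Schein, Lectures on semigroups of transformations, Amer. Math. Soc. Transl. (2) 113 (1979), 123--181.

\bibitem{Schdiff} B.M. Schein, Difference semigroups, Comm. Algebra 20 (1992), 2153--2169.

\bibitem{Sto} T. Stokes, Override and restricted union for partial functions, Algebra Universalis 85 (2024), Article 35; arXiv:2106.14398.

\end{thebibliography}

\end{document}
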